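\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On Contravariant Forms and Quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rupel, Stella, and Williams proved that, on a Coxeter double Bruhat cell of a Kac-Moody group, preprojective and postinjective cluster variables are highest- and lowest-weight generalized minors, and that in affine type $A$ the regular ones are level zero minors.
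We give a short proof of their theorem by matching coefficients: each Euler characteristic of a quiver Grassmannian is the squared length of an explicit vector.
The first two cases come down to an identity of $2\times 2$ matrices, and the third to a triangular system of linear equations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An acyclic quiver $Q$ determines a Kac-Moody group $G$ and a Coxeter element $c$ of its Weyl group.
It also determines a cluster algebra $\cA$ with doubled principal coefficients, which is the ring of functions on the double Bruhat cell
\[
  G^{c,c^{-1}}=B_+cB_+\cap B_-c^{-1}B_-
\]
\cite{BFZ05,Wil13}.
This ring thus has two supplies of distinguished elements.
Rigid indecomposable representations of $Q$ give the non-initial cluster variables \cite{CC06,CK06}, which inherit from them the labels preprojective, postinjective, and regular.
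Representations of $G$ give generalized minors, the diagonal matrix coefficients at one-dimensional weight spaces.
Extending work of Yang and Zelevinsky in finite type \cite{YZ08}, Rupel, Stella, and Williams compared the two.

\begin{theorem}[{\cite[Theorem 1.1]{RSW16}}]
\label{thm:main}
Let $Q$ be an acyclic quiver, and view its cluster variables as functions on $G^{c,c^{-1}}$.
\begin{enumerate}
\item Each preprojective cluster variable is the restriction of a minor of a highest-weight representation, and each postinjective one is the restriction of a minor of a lowest-weight representation.
\item If the underlying graph of $Q$ is an $n$-cycle, so that $G=\widetilde{LSL}_n$, then each regular cluster variable is the restriction of a minor of a level zero representation.
\end{enumerate}
In every case the weight of the minor is the $\mathbf g$-vector of the cluster variable.
\end{theorem}

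Our purpose is to give a short and elementary proof.
We know of two earlier ones.
In \cite{RSW16}, part (1) is obtained by computing the $\mathbf c$-vectors, $\mathbf g$-vectors, and exchange relations along the acyclic belt, and then verifying three families of relations among minors, chiefly through generalized determinantal identities.
Part (2) is obtained from a bijection between subrepresentations and families of disjoint paths in a network on a cylinder.
The sequel \cite{RSW19} proves a more general theorem, covering cluster monomials and all affine types.
It constructs maps between Coxeter double Bruhat cells that realize mutation and freezing at a sink or source.
It follows cluster variables through these maps using results on denominator vectors and $F$-polynomials, and concludes by a double induction over the doubled Cambrian fan.

We work instead with individual coefficients.
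Number the vertices so that $c=s_1\cdots s_n$.
The coefficients of the cluster variable of a representation $M$ are the Euler characteristics of its quiver Grassmannians.
The coefficients of the minor of a unit vector $v$ are squared lengths for the contravariant form.
The theorem thereby becomes the formula
\begin{equation}
\label{eq:goal}
  \chi(\Gr_mM)=\big\|e_n^{(m_n)}\cdots e_1^{(m_1)}v\big\|^2\qquad(m\in\NN^n),
\end{equation}
where the weight of $v$ is the $\mathbf g$-vector of $M$.
For part (1), both sides obey the same rule under reflection at a sink, which reduces the formula to the case of simple $M$.
On the left the rule comes from fibering by ordinary Grassmannians, and on the right from one identity in $SL_2$.
For part (2), both sides are $0$ or $1$, and the linear equations saying that the vector is nonzero also say that $m$ is the dimension vector of a subrepresentation.
The proof needs no determinantal identities, $\mathbf c$-vectors, networks, maps between cells, or Cambrian fans, and finite type is not a separate case.
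Beyond the results needed to state the theorem, it quotes only classical facts about Kac-Moody groups and quivers.

Several of the ideas have precedents.
In finite type, $F$-polynomials were written as values of minors in \cite[Theorem 1.12]{YZ08}, and the consequence for quiver Grassmannians was recorded in \cite{Zel10}.
There the formula is deduced from the realization of cluster variables as minors, and we argue in the other direction.
Induction by rotating the Coxeter element goes back to \cite{BGP73} and is used in both \cite{YZ08} and \cite{RSW19}.
In particular, Lemma~\ref{lem:vectors} is a coefficientwise counterpart of the compatibility of minors with sink mutation in \cite[Section 2]{RSW19}.
Lemma~\ref{lem:modules} is the sink case of \cite[Lemma 5.2]{DWZ10}, and the evaluations in Lemma~\ref{lem:chart} appear in \cite{YZ08,RSW16}.
All three lemmas are proved below.
What we add is the direct comparison of the two sides of \eqref{eq:goal} through Lemma~\ref{lem:sl2}, and the treatment of regular representations in Section~\ref{sec:regular}.

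Finally, \cite{RSW16} also establishes part (1) for symmetrizable Cartan matrices.
We recover this extension in Section~\ref{sec:symmetrizable}, which is not needed for Theorem~\ref{thm:main} itself.

\section{Background on forms, quivers, and cells}

This section fixes notation and reduces Theorem~\ref{thm:main} to Equation~\eqref{eq:goal}.
The ground field $\kk$ is algebraically closed of characteristic zero, and our conventions agree with those of \cite{RSW16}.

\subsection{Kac-Moody groups and contravariant forms}

Let $A=(a_{ij})$ be a symmetrizable $n\times n$ Cartan matrix and $\widehat G$ its minimal Kac-Moody group.
The derived subgroup $G$ has Cartan subgroup $H$ and is generated by the coroot subgroups $\varphi_i(SL_2)$.
We write $e_i,f_i$ for the Chevalley generators and $e_i^{(m)},f_i^{(m)}$ for their divided powers, and set
\[
  x_i(t)=\exp(te_i),\qquad x_{\ol\imath}(t)=\exp(tf_i),\qquad
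  \ol{s_i}=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Weight spaces are taken for the Cartan subgroup of $\widehat G$, on which the simple roots are independent.
When we name the weight of a vector or a minor we mean its restriction to $H$.
This is an element $\lambda=\sum_i\lambda_i\omega_i$ of the weight lattice $P$ of $G$, where $\alpha_j=\sum_ia_{ij}\omega_i$ and $s_j\lambda=\lambda-\lambda_j\alpha_j$.

A \newword{contravariant form} on a weight representation $V$ of $\widehat G$ is a nondegenerate symmetric bilinear form for which distinct weight spaces are orthogonal and $e_i$ is adjoint to $f_i$.
The adjoint of $\varphi_i(X)$ is then $\varphi_i(X^T)$, so each $\ol{s_i}$ is an isometry.
We write $\|u\|^2=(u,u)$, and call $u$ a unit vector if $\|u\|^2=1$.
If a unit vector $v$ spans its weight space, the corresponding \newword{generalized minor} is
\[
  \Delta_v(g)=(v,gv).
\]

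The irreducible representations $V(\omega_k)$ and $V(-\omega_k)$, of highest weight $\omega_k$ and lowest weight $-\omega_k$, carry contravariant forms \cite[Chapter 9]{Kac90}.
A vector in one of them is \newword{extremal} if it is obtained from a highest- or lowest-weight vector by applying elements $\ol{s_i}$.
An extremal vector of weight $\lambda$ spans its weight space, and it is killed by $e_i$ if $\lambda_i\ge0$ and by $f_i$ if $\lambda_i\le0$.
It is therefore one end of an irreducible $\varphi_i(SL_2)$-module, whose other end is again extremal.
If this module has dimension $p+1$, top $v'$, and bottom $v=\ol{s_i}v'$, then
\begin{equation}
\label{eq:string}
  e_i^{(m)}v=f_i^{(p-m)}v'\qquad(0\le m\le p).
\end{equation}
Indeed, in binary forms with $v'=X^p$ and $v=Y^p$ both sides are $\binom pmX^mY^{p-m}$.

\subsection{Quiver representations and cluster variables}

Let $Q$ be a quiver on $\{1,\dots,n\}$ with $-a_{ij}$ arrows $i\to j$ for $i>j$ and no other arrows.
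Every acyclic quiver has this form for a symmetric $A$, and its Coxeter element is $c=s_1\cdots s_n$.
Define $B=(b_{ij})$ by $b_{ii}=0$, by $b_{ij}=-a_{ij}$ for $i<j$, and by $b_{ij}=a_{ij}$ for $i>j$.
The initial exchange matrix of $\cA$ is $B$ stacked on two identity matrices.
Its initial cluster variables are $x_1,\dots,x_n$, and its frozen variables $z_i,z_{\ol\imath}$ are invertible.
Put
\[
  x^\lambda=\prod_ix_i^{\lambda_i},\qquad \hat y_i=z_iz_{\ol\imath}\prod_jx_j^{b_{ji}}.
\]

We identify a dimension vector $d$ with $\sum_id_i\alpha_i$ in the root lattice, and define $\gamma(d)\in P$ by
\begin{equation}
\label{eq:gamma}
  \gamma(d)_i=-d_i-\sum_{j<i}a_{ij}d_j.
\end{equation}
In terms of the Euler form $\langle d,d'\rangle=\sum_id_id'_i-\sum_{i\to j}d_id'_j$ this reads $\gamma(d)_i=-\langle\alpha_i,d\rangle$.
So $\gamma(d)$ is the $\mathbf g$-vector that one reads from an injective resolution of a representation $M$ of dimension $d$.
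Let $\Gr_mM$ be the variety of subrepresentations of $M$ of dimension $m$, and set
\begin{equation}
\label{eq:cc}
  F_M(y)=\sum_{m\in\NN^n}\chi(\Gr_mM)\,y^m,\qquad x_M=x^{\gamma(d)}F_M(\hat y).
\end{equation}
By \cite{CC06,CK06} (see \cite{DWZ10} for coefficients), $M\mapsto x_M$ is a bijection from rigid indecomposable representations to non-initial cluster variables, and $x_M$ has $\mathbf g$-vector $\gamma(d)$.
By definition, $x_M$ is preprojective, postinjective, or regular when $M$ is.

\subsection{Minors on the Coxeter double Bruhat cell}

Let $v_i\in V(\omega_i)$ be a unit highest-weight vector and let $\ol c=\ol{s_1}\cdots\ol{s_n}$.
Consider the functions
\[
  D_i(g)=(v_i,g\ol cv_i),\qquad D_{\ol\imath}(g)=(\ol cv_i,gv_i),
\]
usually written $\Delta^{\omega_i}_{c\omega_i}$ and $\Delta^{c\omega_i}_{\omega_i}$.
The identification of $\cA$ with $\kk[G^{c,c^{-1}}]$ to which Theorem~\ref{thm:main} refers is
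\begin{equation}
\label{eq:iso}
  x_i=\Delta_{v_i},\qquad z_i=D_i\prod_{j<i}D_j^{a_{ji}},\qquad
  z_{\ol\imath}=D_{\ol\imath}\prod_{j<i}D_{\ol\jmath}^{a_{ji}}.
\end{equation}
We use only these formulas and the fact \cite{FZ99,Wil13} that the elements
\begin{equation}
\label{eq:factor}
  g=x_{\ol1}(t_{\ol1})\cdots x_{\ol n}(t_{\ol n})\,h\,x_n(t_n)\cdots x_1(t_1)
  \qquad(h\in H,\ t_i,t_{\ol\imath}\in\kk^\times)
\end{equation}
form a dense subset of the cell.
The next two statements hold for any symmetrizable $A$.

\begin{lemma}
\label{lem:chart}
For $g$ as in \eqref{eq:factor} we have $x_i(g)=h^{\omega_i}$ and $\hat y_i(g)=t_it_{\ol\imath}h^{\alpha_i}$.
\end{lemma}

\begin{proof}
The first formula holds because every $x_j(t)$ fixes $v_i$.
Since $e_k$ commutes with $f_j$ for $j\ne k$, repeated use of \eqref{eq:string} gives
\[
  \ol cv_i=f_1^{(p_1)}\cdots f_n^{(p_n)}v_i,\qquad
  e_n^{(p_n)}\cdots e_1^{(p_1)}\ol cv_i=v_i,\qquad
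  p_k=\delta_{ki}-\sum_{j>k}a_{kj}p_j.
\]
Comparing weights, we get $D_i(g)=h^{\omega_i}\prod_kt_k^{p_k}$.
Here $p$ is the $i$-th column of $U^{-1}$, where $U$ is the upper unitriangular matrix agreeing with $A$ above the diagonal.
As $z_i=\prod_jD_j^{U_{ji}}$, it follows that
\[
  z_i(g)=t_i\,h^{\omega_i+\sum_{j<i}a_{ji}\omega_j}.
\]
Taking the adjoint of $g$ exchanges $t_k$ with $t_{\ol k}$, so the same formula with $t_{\ol\imath}$ gives $z_{\ol\imath}(g)$.
The exponent of $h$ in $\hat y_i(g)$ is then $2\omega_i+2\sum_{j<i}a_{ji}\omega_j+\sum_jb_{ji}\omega_j=\alpha_i$.
\end{proof}

For a weight vector $v$ in a representation with a contravariant form, define the polynomial
\[
  \Phi_v(y)=\sum_{m\in\NN^n}\big\|e_n^{(m_n)}\cdots e_1^{(m_1)}v\big\|^2\,y^m.
\]

\begin{proposition}
\label{prop:expansion}
If a unit vector $v$ of weight $\lambda$ spans its weight space, then $\Delta_v=x^\lambda\Phi_v(\hat y)$ on $G^{c,c^{-1}}$.
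\end{proposition}

\begin{proof}
For $g$ as in \eqref{eq:factor},
\[
  \Delta_v(g)=\big(x_n(t_{\ol n})\cdots x_1(t_{\ol1})v,\ h\,x_n(t_n)\cdots x_1(t_1)v\big).
\]
Expand the exponentials.
The vectors $e_n^{(m_n)}\cdots e_1^{(m_1)}v$ lie in distinct weight spaces, so only the diagonal terms survive.
The term indexed by $m$ carries the factor $h^\lambda\prod_i(t_it_{\ol\imath}h^{\alpha_i})^{m_i}$, which is $x^\lambda\hat y^m$ by Lemma~\ref{lem:chart}.
\end{proof}

In view of \eqref{eq:cc}, Theorem~\ref{thm:main} will follow if for each $M$ in question we find such a vector $v$, in a representation of the required kind, with weight $\gamma(d)$ and with $\Phi_v=F_M$.

\section{Preprojective and postinjective cluster variables}

We show that $\Phi_v$ and $F_M$ change in the same way when the first vertex is moved to the end of the order.
Part (1) of Theorem~\ref{thm:main} then follows by induction.

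\subsection{The reflection rule}

A prime on $Q$, $\gamma$, or $\Phi$ will indicate that it is formed using the \newword{rotated order} $2,\dots,n,1$.
Thus $Q'$ is $Q$ with the arrows into the sink $1$ reversed, and in $\Phi'$ the powers of $e_1$ are applied last.
The reflection $s_1$ replaces $d_1$ by $-d_1-\sum_{j>1}a_{1j}d_j$.
By \eqref{eq:gamma}, then, $\gamma'(s_1d)_i=\gamma(d)_i+a_{i1}d_1$ for every $i$.
Since $\gamma(d)_1=-d_1$, this says
\begin{equation}
\label{eq:equivariance}
  \gamma'(s_1d)=s_1\gamma(d).
\end{equation}

\begin{definition}
Let $\lambda,\lambda'\in P$ and $F,F'\in\kk[y_1,\dots,y_n]$.
We say that $(\lambda,F)$ \newword{reflects} to $(\lambda',F')$ if $\lambda'=s_1\lambda$ and
\begin{equation}
\label{eq:rule}
  F(y)=(1+y_1)^{-\lambda_1}F'(y'),\qquad
  y'_1=y_1^{-1},\quad y'_j=y_j(1+y_1^{-1})^{a_{1j}}\ \ (j>1).
\end{equation}
\end{definition}

The substitution $y\mapsto y'$ is birational, so either pair determines the other.
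We will check \eqref{eq:rule} one coefficient at a time.
Fix $m_2,\dots,m_n$, put $r=-\sum_{j>1}a_{1j}m_j$, and let $[F]\in\kk[y_1]$ be the coefficient of $y_2^{m_2}\cdots y_n^{m_n}$ in $F$.
The identity to be checked is
\begin{equation}
\label{eq:coefficient}
  [F](y_1)=(1+y_1)^{-\lambda_1}(1+y_1^{-1})^{-r}\,[F'](y_1^{-1}).
\end{equation}

\begin{lemma}
\label{lem:sl2}
Any vector $u$ of weight $\mu$ in a representation with a contravariant form satisfies
\[
  \sum_{k\ge0}\|f_1^{(k)}u\|^2\,q^k=(1+q)^{\mu_1}\sum_{k\ge0}\|e_1^{(k)}u\|^2\,q^k.
\]
\end{lemma}

\begin{proof}
Write $q=t^2$ and $1+q=\sigma^2$ with $\sigma\neq0$.
The sum on the left is $\|x_{\ol1}(t)u\|^2=(u,x_1(t)x_{\ol1}(t)u)$, and the sum on the right is $\|x_1(t)u\|^2=(u,x_{\ol1}(t)x_1(t)u)$.
In $SL_2$ these two products are related by
\[
  \begin{pmatrix}1+q&t\\t&1\end{pmatrix}
  =\begin{pmatrix}\sigma&0\\0&\sigma^{-1}\end{pmatrix}
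   \begin{pmatrix}1&t\\t&1+q\end{pmatrix}
   \begin{pmatrix}\sigma&0\\0&\sigma^{-1}\end{pmatrix}.
\]
Each diagonal factor is self-adjoint and multiplies $u$ by $\sigma^{\mu_1}$.
\end{proof}

\begin{lemma}
\label{lem:vectors}
Let $v=\ol{s_1}v'$ be an extremal vector of weight $\lambda$ with $\lambda_1\le0$.
Then $(\lambda,\Phi_v)$ reflects to $(s_1\lambda,\Phi'_{v'})$.
\end{lemma}

\begin{proof}
Let $p=-\lambda_1$ and $u=e_n^{(m_n)}\cdots e_2^{(m_2)}v'$, whose weight $\mu$ has $\mu_1=p-r$.
Since $f_1$ commutes with $e_2,\dots,e_n$, Equation~\eqref{eq:string} gives
\[
  e_n^{(m_n)}\cdots e_2^{(m_2)}e_1^{(m_1)}v=f_1^{(p-m_1)}u\qquad(0\le m_1\le p).
\]
Both $e_1^{(k)}v$ and $f_1^{(k)}u$ vanish for $k>p$.
Hence, by Lemma~\ref{lem:sl2} with $q=y_1^{-1}$,
\[
  [\Phi_v](y_1)=y_1^p\sum_k\|f_1^{(k)}u\|^2y_1^{-k}
  =y_1^p(1+y_1^{-1})^{p-r}\sum_k\|e_1^{(k)}u\|^2y_1^{-k}.
\]
The last sum is $[\Phi'_{v'}](y_1^{-1})$, so this is \eqref{eq:coefficient}.
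\end{proof}

Call representations $M$ of $Q$ and $M'$ of $Q'$ a \newword{reflection pair} if they agree away from vertex $1$ and their maps at that vertex form an exact sequence
\[
  0\longrightarrow M'_1\longrightarrow\bigoplus_{j\to1}M_j\stackrel{\phi}{\longrightarrow}M_1\longrightarrow0,
\]
the sum being over arrows of $Q$.
Their dimension vectors then satisfy $d'=s_1d$.

\begin{lemma}
\label{lem:modules}
For a reflection pair, $(\gamma(d),F_M)$ reflects to $(\gamma'(d'),F_{M'})$.
\end{lemma}

\begin{proof}
The claim about weights is \eqref{eq:equivariance}.
Let $X$ be the variety of subrepresentations $N$, of dimension $(m_2,\dots,m_n)$, of the common restriction of $M$ and $M'$ to the vertices $2,\dots,n$.
The space $\widetilde N=\bigoplus_{j\to1}N_j$ has dimension $r$.
Let $X_\rho\subset X$ be the locally closed set on which $\phi(\widetilde N)$ has dimension $\rho$, so that $\widetilde N\cap M'_1$ has dimension $r-\rho$.

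To extend $N$ to a subrepresentation of $M$ is to choose a subspace of $M_1/\phi(\widetilde N)$.
To extend it to a subrepresentation of $M'$ is to choose a subspace of $\widetilde N\cap M'_1$.
Over $X_\rho$ these choices form Grassmann bundles.
Since $\sum_k\chi(\Gr_k\kk^a)q^k=(1+q)^a$, we obtain
\[
  [F_M]=\sum_\rho\chi(X_\rho)\,y_1^\rho(1+y_1)^{d_1-\rho},\qquad
  [F_{M'}]=\sum_\rho\chi(X_\rho)\,(1+y_1)^{r-\rho}.
\]
As $y_1^\rho(1+y_1)^{d_1-\rho}=(1+y_1)^{d_1}(1+y_1^{-1})^{-\rho}$, Equation~\eqref{eq:coefficient} holds term by term.
\end{proof}

\subsection{Highest- and lowest-weight representations}

The induction starts from the simple representations at the first and last vertices, whose polynomials $F_M$ are $1+y_1$ and $1+y_n$.

\begin{lemma}
\label{lem:base}
Let $v$ be a unit extremal vector.
If its weight is $\gamma(\alpha_1)=s_1\omega_1$, then $\Phi_v=1+y_1$.
If its weight is $\gamma(\alpha_n)=-\omega_n$, then $\Phi_v=1+y_n$.
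\end{lemma}

\begin{proof}
In the first case $v=\ol{s_1}v'$ with $v'$ extremal of weight $\omega_1$.
Every $e_i$ kills $v'$, so $\Phi'_{v'}=1$ and Lemma~\ref{lem:vectors} gives the claim.
In the second case $v$ is killed by $e_1,\dots,e_{n-1}$ and by $e_n^2$, and $e_nv$ is a unit vector.
\end{proof}

\begin{theorem}
\label{thm:nonregular}
Let $M$ be an indecomposable preprojective (resp.\ postinjective) representation of dimension $d$.
Then some $V(\omega_k)$ (resp.\ $V(-\omega_k)$) contains a unit extremal vector $v$ of weight $\gamma(d)$ with $\Phi_v=F_M$.
\end{theorem}

\begin{proof}
Say that $V=V(\pm\omega_k)$ realizes $M$ if it contains such a vector.
For a reflection pair, $V$ realizes $M$ if and only if it realizes $M'$ in the rotated order.
Indeed, $v=\ol{s_1}v'$ matches the unit extremal vectors of weight $\gamma(d)$ with those of weight $\gamma'(d')$.
Since $\gamma(d)_1=-d_1\le0$, Lemmas~\ref{lem:vectors} and~\ref{lem:modules} show that $\Phi_v=F_M$ exactly when $\Phi'_{v'}=F_{M'}$.

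Now recall the classical description of these representations by reflection functors \cite{BGP73,BB76}; see also \cite[VII.5]{ASS06}.
An indecomposable $M$ other than the simple at the first vertex belongs to a reflection pair $(M,M')$ with $M'$ indecomposable.
If $M$ is preprojective, then repeating this step, and rotating the order each time, eventually produces the simple at the vertex $k$ which is then first.
By Lemma~\ref{lem:base} this simple is realized by $V(\omega_k)$, and hence so is $M$.
Dually, a postinjective $M$ is the end of a chain of reflection pairs beginning with the simple at a last vertex $k$.
That simple is realized by $V(-\omega_k)$, and hence so is $M$.
\end{proof}

With Proposition~\ref{prop:expansion}, this proves part (1) of Theorem~\ref{thm:main}, including the claim about $\mathbf g$-vectors.

\subsection{The symmetrizable case}
\label{sec:symmetrizable}

For symmetrizable $A$ the definitions of $B$, $\cA$, and $\gamma$ still make sense.
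Equation~\eqref{eq:equivariance} and Lemmas~\ref{lem:vectors} and~\ref{lem:base} were proved without using symmetry.
Let $\Sigma_0$ be the initial seed.
Let $\Sigma_1,\Sigma_2,\dots$ be obtained by mutating successively at $1,\dots,n,1,\dots$, and $\Sigma_{-1},\Sigma_{-2},\dots$ by mutating at $n,\dots,1,n,\dots$.
In this setting \cite{RSW16} calls a non-initial cluster variable preprojective (resp.\ postinjective) if it lies in some $\Sigma_\ell$ with $\ell>0$ (resp.\ $\ell<0$).

We replace Lemma~\ref{lem:modules} by the exchange relation and two general facts from \cite{FZ07}.
First, each cluster variable equals $x^\lambda F(\hat y)$, where $\lambda$ is its $\mathbf g$-vector and $F$ is a polynomial divisible by no $y_j$ \cite[Proposition 5.2, Corollary 6.3]{FZ07}.
Second, the monomials $\hat y_j$ read from the columns of the exchange matrices mutate as a $Y$-pattern \cite[Proposition 3.9]{FZ07}.
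For mutation at the first vertex this is the substitution $y\mapsto y'$ of \eqref{eq:rule}.

\begin{theorem}
Part (1) of Theorem~\ref{thm:main}, with the claim about $\mathbf g$-vectors, holds for every symmetrizable $A$.
\end{theorem}

\begin{proof}
Write $\doteq$ for equality up to a Laurent monomial in the frozen variables.
By the first fact, cluster variables related by $\doteq$ are equal.
The principal part of the exchange matrix of $\Sigma_\ell$ is the matrix $B$ of the $\ell$ times rotated order, so each of these seeds has its own $x$, $\hat y$, $\gamma$, and $\Phi$.
Say that $V=V(\pm\omega_k)$ realizes a cluster variable $\xi$ at such a seed if
\[
  \xi\doteq x^{\gamma(d)}\Phi_v(\hat y)
\]
for some positive real root $d$ and some unit extremal $v\in V$ of weight $\gamma(d)$.

Consider consecutive seeds $\Sigma,\Sigma'$, numbered so that $1$ is the first vertex of $\Sigma$.
The exchange relation between them can be written in either of the forms
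\[
  x'_1\doteq x^{s_1\omega_1}(1+\hat y_1),\qquad x_1\doteq(x')^{-\omega_1}(1+\hat y'_1).
\]
By Lemma~\ref{lem:base}, $V(\omega_1)$ realizes $x'_1$ at $\Sigma$ and $V(-\omega_1)$ realizes $x_1$ at $\Sigma'$, both with root $\alpha_1$.
By the same lemma, these are the only variables that any $V$ realizes at these seeds with root $\alpha_1$.
The first form of the relation and Lemma~\ref{lem:vectors} also give
\[
  x^\lambda\Phi_v(\hat y)\doteq(x')^{s_1\lambda}\Phi'_{v'}(\hat y')
\]
whenever $v=\ol{s_1}v'$ is extremal of weight $\lambda=\gamma(d)$ with $d_1\ge0$.
Now $s_1$ permutes the positive real roots other than $\alpha_1$.
So by \eqref{eq:equivariance}, a cluster variable other than $x_1$ and $x'_1$ is realized by $V$ at $\Sigma$ if and only if it is realized by $V$ at $\Sigma'$.

If $\xi$ is preprojective, take the least $\ell>0$ with $\xi\in\Sigma_\ell$.
Some $V(\omega_k)$ realizes $\xi$ at $\Sigma_{\ell-1}$, and therefore at $\Sigma_{\ell-2},\dots,\Sigma_0$.
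If $\xi$ is postinjective, take the greatest $\ell<0$ with $\xi\in\Sigma_\ell$.
Some $V(-\omega_k)$ realizes $\xi$ at $\Sigma_{\ell+1}$, and therefore at $\Sigma_0$.
In both cases $\xi\doteq x^{\gamma(d)}\Phi_v(\hat y)$ in the initial seed.
Since $\Phi_v(0)=1$, both sides are polynomial in the frozen variables and divisible by none of them, so they are equal.
Setting the frozen variables to zero shows that $\gamma(d)$ is the $\mathbf g$-vector of $\xi$, and Proposition~\ref{prop:expansion} gives $\xi=\Delta_v$.
\end{proof}

\section{Regular cluster variables}
\label{sec:regular}

Here the underlying graph of $Q$ is an $n$-cycle.
We keep the numbering in which arrows decrease, which need not follow the cycle.
We first find the dimension vectors and $\mathbf g$-vectors of the rigid regular representations, and then evaluate both sides of \eqref{eq:goal}.

\subsection{Dimension vectors of rigid regular representations}

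We use three standard facts \cite{CB92}.
A rigid representation has a dense orbit in the space of representations of its dimension $d$.
If it is also indecomposable, its endomorphisms are scalars, so $\langle d,d\rangle=1$.
A regular representation has defect $\langle\delta,d\rangle=0$, where $\delta=(1,\dots,1)$.

\begin{lemma}
\label{lem:arc}
Let $M$ be rigid, indecomposable, and regular, of dimension $d$.
Then $d$ is the indicator vector of a proper arc $J$ of the cycle.
Moreover, for one of the two directions $i\mapsto i^+$ around the cycle,
\[
  \gamma(d)=\sum_{i\in S}(\omega_{i^+}-\omega_i)
\]
for a nonempty proper set $S$ of vertices.
\end{lemma}

\begin{proof}
Every vertex meets two arrows, so
\[
  \sum_{i\to j}(d_i-d_j)^2=2\langle d,d\rangle=2,\qquad
  \sum_{i\to j}(d_i-d_j)=2\langle\delta,d\rangle=0.
\]
By the first equation, $d$ equals $k+1$ on a nonempty proper arc $J$ and $k$ off it, for some $k\ge0$.
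By the second, one of the two arrows at the boundary of $J$ enters $J$ and the other leaves it.
These two arrows therefore point the same way around the cycle.

On a dense open set of representations of dimension $d$, all the other arrows are invertible.
There we can compose the maps once around the cycle in the direction of the boundary arrows, inverting those that point against it.
The trace of this composite is constant on orbits and linear in each boundary map.
If $k>0$ it is not identically zero, since identity maps together with the standard inclusion and projection give trace $k$.
It is then nonconstant, which is incompatible with a dense orbit.
Hence $k=0$.

Choose the direction so that both boundary arrows have the form $i^+\to i$.
In
\[
  \gamma(d)=\sum_{i\to j}d_j\omega_i-\sum_id_i\omega_i,
\]
group $-d_i\omega_i$ with the term of the arrow joining $i$ and $i^+$.
An arrow $i\to i^+$ is not a boundary arrow, so it contributes $(d_{i^+}-d_i)\omega_i=0$.
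An arrow $i^+\to i$ contributes $d_i(\omega_{i^+}-\omega_i)$.
We may thus take $S=\{i\in J: i^+\to i\}$, which contains the target of the arrow entering $J$.
\end{proof}

\subsection{Level zero representations}

For $0<p<n$, let $V_p=\big(\bigwedge^p\kk^n\big)[\zeta^{\pm1}]$, on which $G$ acts through $SL_n(\kk[\zeta^{\pm1}])$ and loop rotation rescales $\zeta$.
This representation has level zero.
Its standard basis consists of wedges of coordinate vectors times powers of $\zeta$, and each basis vector spans a weight space.
The Chevalley generators act through the matrices $E_{a,a+1}$ and $\zeta E_{n,1}$ and their counterparts $E_{a+1,a}$ and $\zeta^{-1}E_{1,n}$.
Declaring the basis orthonormal therefore defines a contravariant form, and for a basis vector $u$ of weight $\mu$,
\begin{equation}
\label{eq:minuscule}
  e_iu=\begin{cases}\pm(\text{a basis vector})&\text{if }\mu_i=-1,\\0&\text{otherwise.}\end{cases}
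\end{equation}
In particular $e_i^2=0$.

Depending on the direction chosen, the $\omega_{i^+}-\omega_i$ are the weights of the coordinate vectors of $\kk^n$ or their negatives, and they sum to zero.
So for $M$ as in Lemma~\ref{lem:arc}, one of $V_{|S|}$ and $V_{n-|S|}$ has a basis vector $v$ of weight $\gamma(d)$.

\begin{theorem}
\label{thm:regular}
For such $M$ and $v$ we have $\Phi_v=F_M$.
\end{theorem}

\begin{proof}
By \eqref{eq:minuscule}, each coefficient of $\Phi_v$ is $0$ or $1$.
The coefficient of $y^m$ is $1$ exactly when $m\in\{0,1\}^n$ and $\gamma(d)_i+\sum_{j<i}a_{ij}m_j=-1$ for every $i$ with $m_i=1$.
By \eqref{eq:gamma} this condition is
\begin{equation}
\label{eq:linear}
  (1-d_i)+\sum_{i\to j}(d_j-m_j)=0\qquad\text{whenever }m_i=1,
\end{equation}
where the sum is over the arrows leaving $i$.

Suppose that \eqref{eq:linear} holds, that $m_i=1$, and that $m_j\le d_j$ for all $j<i$.
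Then all summands in the $i$-th equation are nonnegative, so all vanish, and in particular $d_i=1$.
By induction on $i$, we find that \eqref{eq:linear} implies
\begin{equation}
\label{eq:closed}
  m\le d,\qquad\text{and}\qquad m_j=d_j\ \text{ whenever $m_i=1$ and $i\to j$.}
\end{equation}
The converse is immediate.

On the other hand, $M$ is one-dimensional at each vertex of the arc $J$ and zero elsewhere.
Since it is indecomposable, every arrow within $J$ acts by a nonzero map.
Thus $\Gr_mM$ is a point if \eqref{eq:closed} holds and is empty otherwise.
\end{proof}

By Proposition~\ref{prop:expansion}, $x_M$ is the restriction of the level zero minor $\Delta_v$, whose weight is its $\mathbf g$-vector.
This completes the proof of Theorem~\ref{thm:main}.

\begin{example}
Let $Q$ have arrows $2\to1$, $3\to2$, and $3\to1$, and let $J=\{1,3\}$.
Then $v$ has weight $\omega_2-\omega_1$ and $e_1v$ has weight $\omega_1-\omega_3$.
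The nonzero vectors in \eqref{eq:goal} are $v$, $e_1v$, and $e_3e_1v$.
They correspond to the subrepresentations supported on $\emptyset$, $\{1\}$, and $\{1,3\}$, and give $\Delta_v=x_1^{-1}x_2(1+\hat y_1+\hat y_1\hat y_3)$.
\end{example}

\begin{remark}
The same argument treats the homogeneous element considered in \cite{RSW16}, which is $x_M$ for a representation $M$ of dimension $\delta$ with all arrows nonzero.
The formula for $\gamma(d)$ holds with $S=\{i:i^+\to i\}$, a nonempty proper set because $Q$ is acyclic.
The subrepresentations of $M$ are again described by \eqref{eq:closed}, so $x_M$ is also the restriction of a level zero minor.
\end{remark}

\end{document}
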